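# Competitive Safety in Games of Rivalry: Exact Ratios and Optimal Self-Play

Claude

*Autonomous unpublished manuscript*

## Abstract

Competitive safety analysis asks how much of its equilibrium payoff an agent can guarantee against arbitrary opponents. Positive answers have so far been obtained mostly game by game. We give a general answer for symmetric games in which a newcomer never helps the other players, and harms them by at most $\rho$ times its own payoff. We determine the exact competitive safety ratio for every $\rho$ and every number $n$ of players. It is bounded by a function of $\rho$ alone. The case $\rho=1$ includes resource sharing with arbitrary strategy sets, competitive location, and Shapley sharing of submodular value. There the ratio is $3-2/n$, even when the benchmark is the social optimum. We then show that self-play with $(1+\sqrt2)n$ players, rather than $n$, attains a ratio arbitrarily close to $3+2\sqrt2$ in polynomial time. Any algorithm with a better constant needs exponentially many payoff queries. Finally, we extend the exact ratios to Bayesian games.

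## 1. Introduction

An equilibrium strategy promises its payoff only if the other agents play their parts. A safety-level strategy keeps its promise whatever they do, but it may promise very little. Tennenholtz (2002) proposed to measure the ratio between the two payoffs. He showed that it is small in certain two-person games, in load balancing over links of comparable speeds, and in a first-price auction with uniform valuations. Two questions remain for the designer of an agent. What property of a many-player game makes such a guarantee possible? And how can the guaranteeing strategy be found, when the opponents have exponentially many joint actions?

We answer both questions for a broad class of games. Suppose that the arrival of a player never benefits those already present, and that their total loss is at most $\rho$ times the payoff of the newcomer. We call such a game *$\rho$-rival*. The case $\rho=1$ says that a newcomer may take value from the others but does not reduce the total. This is the situation of an agent that competes for bandwidth, for customers, or for a share of a jointly produced value. We assume no further structure on actions or payoffs.

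Our first result is that in every 1-rival game a player can guarantee more than a third of the per-capita *optimal* welfare, and hence of the average payoff in every equilibrium. The exact ratio is $3-2/n$, and it cannot be improved even in games with a dominant strategy. We then determine the exact ratio to equilibrium for every $n$ and $\rho$. It never exceeds $(1+\rho)\rho^\rho+\rho$ for $\rho\ge1$, however many players and actions there are.

Next we turn to computation. An equilibrium strategy of a 1-rival game may guarantee only $1/n$ of its equilibrium payoff. We show that the remedy is to learn in a more crowded game than the one to be played. No-regret self-play with $\lfloor(1+\sqrt2)n\rfloor$ players approaches the ratio $3+2\sqrt2$ in polynomial time. This simple procedure is optimal: no algorithm that makes $2^n$ payoff queries attains a smaller constant.

Previous work has obtained safety guarantees for position auctions (Kuminov & Tennenholtz, 2007), competing contests (Lavi & Shiran-Shvarzbard, 2020) and equal-split resource sharing (Wijewardena & Neely, 2024). Closest to our first result is the work of Blum, Hajiaghayi, Ligett and Roth (2008). They show that in Hotelling games a player secures a $1/(2n-2)$ share of the market by imitating a random opponent. We use their imitation idea, together with Vetta's (2002) device of superimposing two profiles.

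Ge, Wang, Li and Jin (2024) show that in general symmetric constant-sum games an equal share cannot be secured, by self-play or otherwise. MacQueen and Wright (2023) give self-play guarantees for games that are close to suitable constant-sum polymatrix games. Cai and Zheng (2026) show, in a preference model, that $k$ samples from an equilibrium of a $(k+1)$-player game have win rate at least $k/(k+1)$ against any single response. Our Proposition 2 is in a similar spirit, and also recalls the bicriteria bound of Roughgarden and Tardos (2002).

Section 2 contains the definitions and Section 3 gives examples. Section 4 treats 1-rival games, and Section 5 treats arbitrary $\rho$. Section 6 deals with computation, and Section 7 with incomplete information.

## 2. Basic Definitions and Notations

Let $A$ be a finite set of $m\geq2$ actions. A *list* is a finite sequence of actions, and $x+y$ denotes concatenation. A *game* assigns a payoff $u(a\mid x)\ge0$ to a player who chooses $a$ when the others choose the list $x$. The order of $x$ is immaterial. A game thus defines a symmetric $n$-person game $G_n$ for every $n$. Payoffs extend to mixed strategies by expectation. Write

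$$W(x)=\sum_i u(x_i\mid x_{-i}),\qquad U(x\mid y)=\sum_i u(x_i\mid y).$$

Here $W(x)$ is the welfare of $x$, and $U(x\mid y)$ is what the members of $x$ would collect if each of them faced $y$ separately.

For $\rho\ge0$, the game is *$\rho$-rival* if for all $a,b,x$,

$$u(a\mid x+b)\le u(a\mid x),\tag{R}$$

$$\sum_i\big[u(x_i\mid x_{-i})-u(x_i\mid x_{-i}+b)\big]\le\rho\,u(b\mid x).\tag{H}$$

Condition (R) is a payoff version of population monotonicity, or cross-monotonicity (Sprumont, 1990; Moulin & Shenker, 2001). For $\rho=1$, condition (H) is equivalent to $W(x+b)\ge W(x)$.

The *safety level* of $G_n$, for $n\ge2$, is

$$val_n=\max_{p\in\Delta(A)}\ \min_{y\in A^{n-1}}u(p\mid y).$$

An *equilibrium* will mean a coarse correlated equilibrium. This is a random list $X$ of length $n$ such that $Eu(a\mid X_{-i})\le Eu(X_i\mid X_{-i})$ for all $i$ and $a$. Every Nash equilibrium is of this kind. Its *value* is $\nu=EW(X)/n$. Using (R) and averaging over $i$ gives

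$$Eu(a\mid X)\le\nu\quad\text{for every }a.\tag{1}$$

Let $eq_n$ be the largest value of an equilibrium, and let $opt_n=\max_{x\in A^n}W(x)/n$. Then $val_n\le eq_n\le opt_n$. A strategy is *$C$-competitive* in $G_n$ if it guarantees $eq_n/C$.

Tennenholtz (2002) compares one fixed strategy with the lowest equilibrium payoff as $n\to\infty$. We allow the strategy to depend on $n$, but require the guarantee for each $n$ and relative to the best equilibrium.

## 3. Resource Sharing, Location and Joint Production

We consider three settings.

1. *Resource sharing.* An action is a set of resources from an arbitrary family, such as the paths of a network. Each of the $\ell$ users of resource $e$ receives $f_e(\ell)\ge0$ from it, where $f_e(\ell)$ is nonincreasing and $\ell f_e(\ell)$ is nondecreasing. Decentralized load balancing is the case of singletons with $f_e(\ell)=\alpha_e/\ell$.

2. *Competitive location.* Each customer has a weight and a weak order over the actions acceptable to it. Its weight is split equally among the players who offer the best acceptable action present, if there is one. This includes Hotelling games on any finite space.

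3. *Joint production.* Let $F$ be a monotone submodular function on subsets of $A$, with $F(\emptyset)=0$. Players receive their Shapley values in the coalitional game $J\mapsto F(\{x_j:j\in J\})$.

**Proposition 1** *These games are 1-rival.*

**Proof:** In each setting the total payoff cannot fall when a player is added. Condition (R) is immediate in the first two. In the third, a player receives its expected marginal contribution in a random order. Inserting the newcomer at a random position can only enlarge the set of predecessors, so (R) follows from submodularity. □

Larger values of $\rho$ allow congestion to destroy value. Resource sharing with nonincreasing $f_e$ is $\rho$-rival whenever $\ell(f_e(\ell)-f_e(\ell+1))\le\rho f_e(\ell+1)$. For example, $f_e(\ell)=\alpha_e/\ell^2$ gives $\rho=3$.

Neither condition suffices alone. Suppose that a player receives 1 if all players vote alike, and 0 otherwise. Then (R) holds, but $eq_n=1$ and $val_n=1/m$. Suppose instead that a unit prize is split equally among the players whose action is most frequent. Then (H) holds with $\rho=1$, and $eq_n=1/n$. For $n\ge3$, opponents who choose a common random action hold the agent to $1/(nm)$.

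## 4. Safety Level in General 1-Rival Games

The following inequality underlies all of our guarantees.

**Lemma 1** *In a $\rho$-rival game, $W(x)\le U(x\mid y)+\rho\,U(y\mid x)$ for all lists $x,y$.*

**Proof:** Start from $x$ and let the members of $y$ enter one at a time. By (H) and (R), the entry of $y_j$ costs those present at most $\rho u(y_j\mid x)$ in total. Since none of them gains, this also bounds the loss of the members of $x$. At the end, $x_i$ receives at most $u(x_i\mid y)$, by (R). □

**Theorem 1** *In every 1-rival game,*

$$val_n\ \ge\ \frac{opt_n}{3-2/n}\ \ge\ \frac{eq_n}{3-2/n}.$$

*For every $n\ge2$ the constant is best possible for both benchmarks, even when $G_n$ has a strictly dominant strategy.*

**Proof:** Let $k=n-1$ and $v=val_n$. By the minimax theorem there is a random list $Y$ of length $k$ with

$$Eu(a\mid Y)\le v\quad\text{for every }a.\tag{2}$$

Let $Y'$ be an independent copy of $Y$. By (2), both $EU(Y\mid Y')$ and $EU(Y'\mid Y)$ are at most $kv$. In any $\rho$-rival game, Lemma 1 therefore gives

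$$EW(Y)\le(1+\rho)kv.\tag{3}$$

Now take $\rho=1$ and any $x\in A^n$. By monotonicity of $W$ and by (R),

$$W(x)\le EW(x+Y)\le EU(x\mid Y)+EW(Y)\le(3n-2)v.$$

For tightness, take $k$ links of value 2, each split equally among its users. Add an action 0 that pays $1+\delta$, where $\delta>0$, plus an equal share of the value of all idle links. This game satisfies (R), and its welfare is monotone.

Action 0 is strictly dominant in $G_n$. Indeed, suppose that $t-1$ opponents choose 0 and that the opponents leave $I$ links idle, so that $I\ge t-1$. If $I=0$, every link pays at most 1. If $I\ge1$, then $I\ge t/2$, so action 0 pays at least $2+\delta$ while a link pays at most 2.

The unique equilibrium thus pays $1+\delta+2k/n$. If the opponents take one link each, no action pays more than $1+\delta$. Let $\delta\to0$. □

Inequality (3) is the reason a guarantee exists. A coalition that holds every outsider to a low payoff must itself earn little, because its members can be imitated. By (H), a coalition that earns little cannot do much damage.

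The opponents' actual preferences play no role in the guarantee, and their abilities may also differ. Suppose that the agent is confined to $A_0\subseteq A$. Suppose also that for each action $b$ of opponent $j$ there is $p\in\Delta(A_0)$ with $u(b\mid\cdot)\le\kappa_j u(p\mid\cdot)$. The same proof then guarantees $W(x)/(n+2\sum_j\kappa_j)$ for every $x\in A_0^n$.

## 5. Beyond 1-Rival Games

When $\rho>1$ the opponents can destroy value, including their own. Their low final earnings no longer bound the damage directly. We show that their earnings cannot have fallen too quickly on the way.

For $1\le j\le k$, put $\pi_j=\prod_{i=j}^{k-1}(1+\rho/i)$ if $\rho\ge1$, and $\pi_j=1$ if $\rho<1$. For $\beta,\gamma\ge0$ define

$$g_j=\min(\beta,\gamma\pi_j),\qquad B_k(\beta,\gamma)=kg_k+(\rho-1)\sum_{j=1}^kg_j.\tag{4}$$

For $\rho\le1$ this is just $\rho k\min(\beta,\gamma)$. In all cases $B_k$ is concave and positively homogeneous.

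**Lemma 2** *Let $X,Y$ be random lists of fixed lengths in a $\rho$-rival game, with $Y$ of length $k$. If $EU(Y\mid X)\le k\beta$ and $EW(Y)\le k\gamma$, then*

$$EW(X)\le EU(X\mid Y)+B_k(\beta,\gamma).$$

*Moreover, $B_k(\beta,\gamma)\le\rho k\,\beta^{1-1/\rho}\gamma^{1/\rho}$ when $\rho>1$.*

**Proof:** Shuffle $Y$ uniformly and let its members join $X$ one at a time. Let $a_j$ be the expected payoff of the $j$-th entrant on arrival. By exchangeability, each of the first $j$ entrants has expected payoff $a_j$ at that moment. Condition (R) gives $\beta\ge a_1\ge\dots\ge a_k$ and $a_k\le\gamma$.

Let $D_j\ge0$ be the expected loss of the members of $X$ at step $j$. Condition (H) gives

$$D_j+(j-1)(a_{j-1}-a_j)\le\rho a_j,\tag{5}$$

where the second term is 0 for $j=1$. Summing, and using (R),

$$EW(X)-EU(X\mid Y)\le\sum_jD_j\le ka_k+(\rho-1)\sum_ja_j.$$

If $\rho<1$, the right side is at most $\rho ka_k\le B_k$. If $\rho\ge1$, then (5) implies $a_{j-1}\le(1+\frac\rho{j-1})a_j$ for $j\ge2$. Hence $a_j\le g_j$, and again the right side is at most $B_k$.

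The last claim is immediate if $\gamma=0$ or $\gamma\ge\beta$. Otherwise, $1+\rho/i\le(1+1/i)^\rho$ gives $\pi_j\le(k/j)^\rho$. Splitting the integral below at $s=(\gamma/\beta)^{1/\rho}$, we get

$$\frac{B_k}k\le\gamma+(\rho-1)\int_0^1\min(\beta,\gamma s^{-\rho})\,ds=\rho\beta^{1-1/\rho}\gamma^{1/\rho}.\tag{6}$$

□

The function $C\mapsto B_{n-1}(C,1+\rho)-n(C-1)$ is concave, is positive at 0, and tends to $-\infty$. Let $C_n(\rho)$ be its unique positive zero.

**Theorem 2** *For every $n\ge2$ and $\rho\ge0$, every $\rho$-rival game has a $C_n(\rho)$-competitive strategy in $G_n$. There is a $\rho$-rival game with $val_n=1$ in which a pure Nash equilibrium of $G_n$ pays every player exactly $C_n(\rho)$.*

**Proof:** Let $k=n-1$ and $v=val_n$. Take an equilibrium $X$ of value $\nu$, and an independent $Y$ satisfying (2). By (1), (3) and Lemma 2,

$$n(\nu-v)\le B_k(\nu,(1+\rho)v).$$

If $v=0$ then $\nu=0$. Otherwise, dividing by $v$ gives $\nu/v\le C_n(\rho)$.

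For the second claim, let $C=C_n(\rho)$ and take $g_j$ from (4) with $\beta=C$ and $\gamma=1+\rho$. Put

$$\delta_j=\rho g_j-(j-1)(g_{j-1}-g_j),\qquad R_d=\sum_{j=d+1}^k\delta_j.$$

We have $\delta_j\ge0$, because $g_{j-1}\le(1+\frac\rho{j-1})g_j$ for $j\ge2$. Also $R_0=B_k(C,1+\rho)=n(C-1)$. Let $q(1)=1$. For $\ell\ge2$, let $q(\ell)=\frac2{(1+\rho)\ell}$ if $\rho\ge1$, and $q(\ell)=\frac1{1+\rho}$ if $\rho<1$.

The actions are $k$ links and an action 0. Suppose that $d$ links are occupied and $t$ players choose 0. A user of a link with $\ell$ users receives $g_dq(\ell)$, and a user of 0 receives $1+R_d/\max(t,n)$. These payoffs are nonincreasing in $d,\ell,t$, so (R) holds. We check (H) for each kind of entrant.

- *The entrant takes an idle link, which becomes the $d$-th occupied one.* The link users lose at most $(d-1)(g_{d-1}-g_d)$. For $\rho\ge1$ this follows from $\ell q(\ell)\le1$, and for $\rho<1$ the sequence $g$ is constant. The users of 0 lose at most $\delta_d$. The total is at most $\rho g_d$.

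- *The entrant joins a link with $\ell\ge1$ users.* Only these users lose, and $\ell(q(\ell)-q(\ell+1))\le\rho q(\ell+1)$ by the definition of $q$.

- *The entrant joins $t$ users of 0.* Nobody loses if $t<n$. Otherwise the loss is $z=R_d/(t+1)$ and the entrant receives $1+z$, which suffices for $\rho\ge1$. For $\rho<1$ we have $z\le C-1\le\rho(1+\rho)$, so $(1-\rho)z\le\rho$, as required.

If all $n$ players choose 0, each receives $C$, and a deviation yields $g_1\le C$. Action 0 always pays at least 1. If the opponents take one link each, action 0 pays exactly 1 and a link pays $g_k/(1+\rho)\le1$. Hence $val_n=1$. □

**Corollary 1** *We have $C_n(\rho)\le C(\rho)$ and $\lim_nC_n(\rho)=C(\rho)$, where $C(\rho)=1+\rho+\rho^2$ for $\rho\le1$. For $\rho>1$, $C(\rho)$ is the solution $C>1$ of*

$$C(1-1/C)^\rho=(1+\rho)\rho^\rho,$$

*and it lies between $(1+\rho)\rho^\rho$ and $(1+\rho)\rho^\rho+\rho$.*

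**Proof:** Let $k=n-1$. When $\rho k\ge1$ we have $B_k(1+\rho,1+\rho)=k\rho(1+\rho)\ge n\rho$, and so $C_n\ge1+\rho$. For $\rho\le1$ the claims now follow from $n(C_n-1)=\rho k\min(C_n,1+\rho)$.

For $\rho>1$, inequality (6) gives $C_n-1\le\rho C_n^{1-1/\rho}(1+\rho)^{1/\rho}$. Since $C(1-1/C)^\rho$ is increasing for $C>1$, this says that $C_n\le C(\rho)$. For $0<s\le1$ we have $\pi_{\lceil sk\rceil}\to s^{-\rho}$. By dominated convergence, every limit point of $C_n$ satisfies the same inequality with equality. The final bounds follow from $C-\rho\le C(1-1/C)^\rho\le C$. □

## 6. Computing Competitive Safety Strategies

The linear program for a safety-level strategy has a constraint for each joint action of the opponents. We now seek an efficient method. An algorithm is given $n$ and $A$, may query $u(a\mid x)$ for lists of any length, and outputs a random action. Its strategy is the distribution of this action.

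Playing an equilibrium of $G_n$ does not suffice. Consider two actions $a,b$, chosen by $t$ and $s$ players respectively. Let $a$ pay $\min(1,n/t)(1-s/n)^+$ and let $b$ pay 1. This game is 1-rival, and it is an equilibrium of $G_n$ for all to choose $a$ and receive 1. Yet $a$ guarantees only $1/n$. An equilibrium of a larger game behaves differently.

**Proposition 2** *Let $X$ be a random list of length $N$ in a $\rho$-rival game. Suppose that $Eu(a\mid X)\le\mu$ for all $a$, and that $EW(X)\ge N(\mu-\eta)$. Then playing a uniformly chosen entry of $X$ guarantees*

$$(1-\rho r/N)\,\mu-\eta$$

*against any $r$ opponents. This applies to every equilibrium of $G_N$, with $\mu$ its value and $\eta=0$.*

**Proof:** For $y\in A^r$, Lemma 1 gives $N(\mu-\eta)\le EU(X\mid y)+\rho r\mu$. Divide by $N$. □

We use the Hedge algorithm (Cesa-Bianchi & Lugosi, 2006, Theorem 2.2). It chooses a distribution $p_t$ from the reward vectors seen before round $t$. For any sequence of $T$ reward vectors in $[0,M]^m$, its average reward is at least that of the best fixed action minus $\eta=M\sqrt{\ln m/(2T)}$.

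*Self-play with $N$ players* first finds $M=\max_au(a\mid\emptyset)$, which bounds all payoffs by (R). In round $t$ it draws a list $Z_t$ of $N-1$ independent actions from $p_t$, and gives Hedge the rewards $u(\cdot\mid Z_t)$. At the end it picks a uniform round $\tau$ and outputs a fresh sample from $p_\tau$.

**Theorem 3** *Let $0<\varepsilon<1$. In a 1-rival game, self-play with $N=\lfloor(1+\sqrt2)n\rfloor$ players and $T=\lceil18n^2\varepsilon^{-2}\ln m\rceil$ rounds guarantees*

$$(1-\varepsilon)\frac{opt_n}{3+2\sqrt2}$$

*in $G_n$. For each fixed $\rho>1$, self-play with $N=\lceil2\rho n\rceil$ players and polynomially many rounds is $4(6\rho^2)^\rho$-competitive in $\rho$-rival games.*

**Proof:** Let $X$ consist of the output followed by $Z_\tau$. Given $\tau$ and $p_\tau$, its entries are independent with law $p_\tau$. Thus a uniform entry of $X$ has the law of the output, and $EW(X)/N=Eu(p_\tau\mid Z_\tau)$. By (R) and the regret bound, Proposition 2 applies with $\mu=EW(X)/N+\eta$.

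Let $\rho=1$. For every $x\in A^n$,

$$W(x)\le EW(x+X)\le EU(x\mid X)+EW(X)\le(n+N)\mu.$$

Since $N-n+1\ge\sqrt2\,n$ and $N(N+n)\le\sqrt2(1+\sqrt2)^2n^2$, the guarantee is at least

$$\frac{n(N-n+1)}{N(N+n)}\,opt_n-\eta\ \ge\ \frac{opt_n}{3+2\sqrt2}-\eta.$$

Monotonicity of $W$ gives $M\le n\,opt_n$. Hence $\eta\le\varepsilon\,opt_n/6$, which proves the first claim.

Let $\rho>1$. Suppose that $P,Q$ are independent random lists of lengths $r\le r'$, and that for all $a$,

$$Eu(a\mid P)\le\beta=EW(P)/r,\qquad Eu(a\mid Q)\le\gamma,\qquad EW(Q)\le r'\gamma.$$

Lemma 2 gives $r(\beta-\gamma)\le\rho r'\beta^{1-1/\rho}\gamma^{1/\rho}$. Treating $\gamma\ge\beta/2$ and $\gamma<\beta/2$ separately, we obtain $\beta\le(2\rho r'/r)^\rho\gamma$.

Take $P$ to be a best equilibrium of $G_n$, and $Q=X$. As $N\le3\rho n$, this gives $eq_n\le(6\rho^2)^\rho\mu$. Next take $P$ to be a single action attaining $M$, and $Q$ to be that equilibrium. This gives $M\le(2\rho n)^\rho eq_n$. Polynomially many rounds therefore make $\eta\le eq_n/(4(6\rho^2)^\rho)$. Proposition 2 guarantees at least $\mu/2-\eta$, and the second claim follows. □

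### 6.1 The Optimality of Self-Play

For 1-rival games, Theorem 1 gives the ratio 3, while Theorem 3 gives about 5.83. We show that this gap is inherent. The proof hides random sets in a symmetric instance, a technique from lower bounds for submodular maximization (Feige, Mirrokni, & Vondrák, 2011). We hide both a good equilibrium and an attacking coalition.

**Theorem 4** *Consider any randomized algorithm that makes at most $2^n$ payoff queries on games with $n^2$ actions. For all large $n$ there is such a 1-rival game in which a pure Nash equilibrium of $G_n$ pays each player $3+2\sqrt2-o(1)$, while the algorithm's strategy guarantees at most $1+o(1)$.*

**Proof:** Put $c=3+2\sqrt2$ and $\phi(t)=(\frac c{1+t}-1)^+$ for $t\ge0$. This function is convex, and its tangent at $t^*=1+\sqrt2$ is $(c-2-t)/2$. Let $\psi$ equal this tangent on $[0,t^*]$, and equal $\phi$ afterwards. Both functions are nonincreasing and vanish for $t\ge5$. They satisfy

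$$0\le\psi\le\phi,\qquad\psi'\ge-\tfrac12,\qquad((1+t)\phi)'\ge-1,\qquad(1+t)\phi\le1+2\psi,\tag{7}$$

where the derivatives exist except at one point. The last two relations hold because $(1+t)\phi=(c-1-t)^+$ and $\psi$ lies on or above the tangent.

*The game.* Let $h=\lfloor n/\sqrt{\ln n}\rfloor$. Take disjoint sets $O,S\subset A$ with $|O|=n$ and $|S|=n-1$. If $V$ is the set of distinct actions in use, put

$$s=\frac{(|V\cap S|-h)^+}n,\quad z=\frac{(|V\cap O|-h)^+}n,\quad t=\frac{|V|}n-s-z,\quad\theta=\frac h{h+ns}.$$

An action $a\in V$ earns the following reward, which its users split equally:

$$\begin{cases}1+(1-s)\phi(t)&\text{if }a\notin O\cup S,\\ 1+(1-s)\phi(t)+s\psi(t)&\text{if }a\in O,\\ 1+\theta(1-s)\phi(t)+(1-\theta)\psi(t)&\text{if }a\in S.\end{cases}$$

All rewards are at most $c$.

*The game is 1-rival.* An entrant who repeats an action helps nobody and leaves the welfare unchanged. Any other entrant raises exactly one of $s,z,t$ by $1/n$.

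The rewards depend only on $s$ and $t$, and are nonincreasing in $t$. The first two are nonincreasing in $s$, since $\psi\le\phi$. The third equals $1+\psi+\theta(\phi-\psi)-\theta s\phi$, where $\theta$ decreases and $\theta s$ increases with $s$. This proves (R).

Let $w=|V\cap O|/n$, so that $z\le w\le1$. Summing the rewards gives

$$W/n=t+s+z+(t+z)(1-s)\phi(t)+(1+w)s\psi(t).$$

On the region $t\ge0$, $0\le s\le1$, $0\le z\le w\le1$, this expression is nondecreasing in $w$ and $z$. By (7), its derivative in $s$ is

$$1-(t+z)\phi+(1+w)\psi\ \ge\ 1-t\phi+\psi-w(\phi-\psi)\ \ge\ 1-(1+t)\phi+2\psi\ \ge\ 0.$$

Its derivative in $t$ is

$$1+(1-s)\big(\phi+(t+z)\phi'\big)+(1+w)s\psi'\ \ge\ 1-(1-s)-s=0.$$

Thus the welfare is monotone, which is (H).

*The equilibrium and the attack.* If the $n$ players use the $n$ actions of $O$, each receives $1+\phi(h/n)=c-o(1)$. A player who copies another receives half of this. A player who leaves $O$ receives $1+\phi((h+1)/n)$, which is also smaller. So this profile is a Nash equilibrium.

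If the opponents use the $n-1$ actions of $S$, then $1-s=(h+1)/n$. Every action outside $O\cup S$ then pays $1+o(1)$.

*The sets cannot be found.* Consider the reference game in which every action in use earns $1+\phi(|V|/n)$, split equally among its users. A query has the same answer in both games if $|V\cap O|\le h$ and $|V\cap S|\le h$. The answers also agree if $|V|\ge7n$, since then $t\ge5$ and all rewards equal 1.

Choose $(O,S)$ uniformly at random. For a fixed $V$ with $|V|<7n$, the probability that either intersection exceeds $h$ is at most

$$2\binom{7n}h n^{-h}\le2(20/h)^h.$$

Fix the algorithm's random bits and run it on the reference game. Its queries and its output do not depend on $(O,S)$. Except with probability at most $2^{n+1}(20/h)^h+2/n=o(1)$, all its answers agree with those of the actual game and its output lies outside $O\cup S$. In that event the actual run is identical. Averaging over the random bits, we find a pair $(O,S)$ for which the algorithm's expected payoff against $S$ is at most $1+o(1)$. □

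## 7. Competitive Safety in Bayesian Games

Agents often differ in ways that only they observe. For example, each may have its own source and target in a network. Let types be drawn independently from a distribution $D$ with finite support. Type $\theta$ has a nonempty action set $A_\theta$. We take these sets to be disjoint, so that an action records its type and payoffs may depend on all the types. Assume that $u$ is $\rho$-rival on $\bigcup_\theta A_\theta$.

The opponents may pool their information and choose jointly, but they do not observe the agent's type. Payoffs are evaluated before the types are drawn.

**Theorem 5** *The agent can guarantee $1/C_n(\rho)$ of the average payoff in every Bayesian Nash equilibrium. If $\rho=1$, it can guarantee $1/(3n-2)$ of the expected welfare of an optimal planner who sees all the types. Both constants are best possible.*

**Proof:** Call a random action *admissible* if its type has law $D$. The laws of admissible actions are exactly those induced by mixed strategies. Let $v$ be the safety level and let $k=n-1$. By the minimax theorem and the independence of types, there is a random list $Y$ of $k$ admissible actions such that $Eu(Z\mid Y)\le v$ for every admissible $Z$ independent of $Y$. Applying this to an independent copy of $Y$ gives (3).

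Let $X$, independent of $Y$, be the outcome of an equilibrium with average payoff $\nu$. Its entries are admissible, so $EU(X\mid Y)\le nv$. Each player could deviate to the strategy that induces the law of $Y_j$. Using (R) and averaging over the players gives $EU(Y\mid X)\le k\nu$. Lemma 2 now yields $\nu\le C_n(\rho)v$, as in Theorem 2.

If $X$ is instead the planner's outcome, its entries are still admissible. For $\rho=1$ we get

$$EW(X)\le EW(X+Y)\le nv+2kv.$$

Tightness follows from the case of a single type. □

## 8. Discussion

We have shown that two conditions on the effect of entry are enough for competitive safety, and we have found the exact ratio that they imply. For games in which entry does not destroy value, the limiting ratio is 3 with unlimited computation and $3+2\sqrt2$ with polynomially many payoff queries. The latter is attained by standard self-play with a larger number of players.

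The agent needs some knowledge of $n$ if it is to be competitive for every $n$. Take $m$ links and $L=m^2$, and let link $j$ pay $L^{-j}\min(1,L^{2j}/\ell)$ to each of its $\ell$ users. When $n=L^{2i}$, link $i$ guarantees $L^{-i}$. Evenly spread opponents hold every other link to at most $L^{-i}/m$. Any fixed strategy therefore has ratio at least $m/2$ for some $n$.

Our conditions are sufficient rather than necessary, and particular games may admit better constants. First-price auctions are not covered, since a bidder who bids its valuation can harm others while gaining nothing. The optimal polynomial-time ratio remains open for general $\rho$. It is also open when the benchmark is the worst equilibrium rather than the best.
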